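\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Brm}{{\rm B}}
\newcommand{\Hrm}{{\rm H}}
\newcommand{\Jrm}{{\rm J}}
\newcommand{\K}{{\rm K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
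\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}
\title[Invariants of modular stacks]{Invariants of modular stacks with coefficients in reciprocity sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the invariants of the stack of elliptic curves, with any level structure prime to the characteristic, with coefficients in any reciprocity sheaf. In level one the answer is a single formula, which contains the computation by Di Lorenzo and Pirisi of the mod $p^r$ cohomological invariants and the Brauer group of $\Mcal_{1,1}$ over a field.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Background on invariants of elliptic curves}
An invariant of an algebraic stack $\Xcal$ with coefficients in a sheaf $F$ attaches an element of $F(T)$ to each object of $\Xcal$ over a smooth scheme $T$, compatibly with pullback. We write $F(\Xcal)$ for the group of invariants. When $F$ is unramified cohomology these are the cohomological invariants of Serre \cite{GMS} and Pirisi \cite{Pir}.

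For the stack $\Mcal_{1,1}$ of elliptic curves these groups have been determined one type of coefficients at a time. Di Lorenzo and Pirisi treated torsion cycle modules away from characteristics $2$ and $3$ in \cite{DLP21}. In \cite{DLP}, building on work of Totaro \cite{Tot}, they dealt with the remaining characteristics and with mod $p^r$ \'etale motivic cohomology in characteristic $p$. From this they deduced the Brauer group over every field, extending results of Antieau--Meier \cite{AM} and Shin \cite{Shi}. In characteristic $2$ their answer involves a fiber product $\Jrm_{2^r}^\bullet$, which they find by estimating the wild ramification of differential forms.

Brauer groups have since been computed for $\Ycal_0(2)$ \cite{ABJ}, for $\Mcal_{1,1}$ over regular bases on which $2$ is invertible \cite{Ach}, and for large classes of tame stacky curves \cite{Ach,Bis}. Achenjang asks in the introduction of \cite{Ach} how wild contributions, such as the class found by Shin, can be predicted more generally. Modular stacks in characteristics $2$ and $3$ are basic examples of wild stacky curves; see \cite{KZB}.

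We extend the computation of \cite{DLP} to arbitrary coefficients and arbitrary level at the same time.

\subsection*{Arbitrary coefficients}
Our coefficients are the \emph{reciprocity sheaves} of Kahn, Saito and Yamazaki \cite{KSY16,KSY22} over a perfect field $\bfk$ of characteristic $p\geq 0$. They include the homotopy invariant Nisnevich sheaves with transfers, such as those attached to cycle modules. They also include mod $p^r$ \'etale motivic cohomology, the Brauer group, K\"ahler and de Rham--Witt forms, and smooth commutative algebraic groups \cite[Section 11]{BRS}.

Put $\gamma F=\underline{\rm Hom}(\Gm,F)$, and write $\{u\}w$ for the value of $w\in\gamma F$ on a unit $u$. For a finite \'etale group scheme $G$, let $F^G(S)$ be the group of invariants of $S\times \Brm G$ that vanish on the trivial torsor.

\begin{thm-no-num}
For every reciprocity sheaf $F$ we have $F(\Mcal_{1,1})=F(\bA^1)\oplus \Jrm(F)$, where
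\[
\Jrm(F)=\begin{cases}
\{w\in\gamma F(\bfk)\mid 12w=0\} & \text{if } p\neq 2,\\
\{(w,\eta)\in \gamma F(\bfk)\times(\gamma F)^{\ZZ/2}(\bfk)\mid 12w=\eta(\epsilon)\} & \text{if } p=2.
\end{cases}
\]
Here $\epsilon$ is the $\ZZ/2$-torsor defined by $X^2+X+1$.
\end{thm-no-num}

All the invariants are given by explicit formulas in the Weierstrass coefficients (Theorem \ref{thm:M11}). Imperfect base fields are covered as well, since the base can be absorbed into $F$. For mod $2^r$ \'etale motivic cohomology, $\Jrm(F)$ is the group $\Jrm^\bullet_{2^r}$ of \cite{DLP}.

\subsection*{Arbitrary level}
Let $N$ be invertible in $\bfk$, let $H\subset{\rm GL}_2(\ZZ/N)$ be a subgroup, and let $\Ycal$ be a connected component of the stack of elliptic curves with level $H$ structure. Its generic stabilizer $A$ is $\ZZ/2$ if $-1\in H$, and trivial otherwise.

Let $Y$ be the coarse space and $\Sigma\subset Y$ the set of points with $j=0$ or $1728$. For $x\in\Sigma$ let $G_x$ be the automorphism group scheme of a chosen object over $\bfk(x)$, and put $e_x=[G_x:A]$. Let $Q\subset\Sigma$ be the set of points where $G_x$ geometrically contains the quaternion group of order $8$. It is empty unless $p=2$.

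\begin{thm-no-num}
For every reciprocity sheaf $F$ there is an exact sequence
\[
0\to F(Y)\to F(\Ycal)\to \Jrm(\Ycal,F)\to \Hrm^1_{\rm Nis}(Y,F),
\]
where $\Jrm(\Ycal,F)$ is the group of families
\[
\omega\in F^A(Y\smallsetminus Q),\qquad \chi_x\in F^{G_x}(\bfk(x))\{p\},\qquad w_x\in\gamma F(\bfk(x))\qquad (x\in\Sigma)
\]
such that $e_xw_x+\rho_x(\omega)=0$ and, if $p=2$, $\chi_x|_A=\omega(x)$.
\end{thm-no-num}

The residue $\rho_x(\omega)$ and the value $\omega(x)$ are defined in Section \ref{sec:local}. The component $\chi_x$ vanishes unless $p\in\{2,3\}$ and $G_x$ has order at most $8$. For mod $p^r$ \'etale motivic cohomology the last term of the sequence is zero, so we obtain the mod $p^r$ cohomological invariants of these stacks in all degrees and over every field (Corollary \ref{cor:modp}).

The theorem explains the behavior in characteristic $2$. The element $\omega$ may have a pole at $x$ only when the group-theoretic transfer $G_x\to A$ vanishes, and for $A=\ZZ/2$ this happens exactly on $Q$. Such a pole produces Shin's class.

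As in \cite{DLP}, we start from the open substack where $j\neq 0,1728$ and decide which invariants extend. The class $\alpha$ and the symbol $[\alpha,j)$ used below come from that paper. For a general $F$ there are no differential forms to compute with. We use instead that $\Ycal$ is locally a quotient of a projective line, and a descent property of sections of $F$ over the affine line.

\subsection*{Content of the paper}
Section \ref{sec:rec} collects what we need on reciprocity sheaves, and Section \ref{sec:inv} treats the invariants of $\Brm\ZZ/2$. Section \ref{sec:local} contains the main work, the computation of the invariants near a point of $\Sigma$. The two theorems are proved in Sections \ref{sec:global} and \ref{sec:M11}. In Section \ref{sec:app} we specialize the coefficients.

\subsection*{Notation}
The field $\bfk$ is perfect of characteristic $p\geq0$, and all other fields are extensions of it. Sheaves are Nisnevich sheaves on smooth $\bfk$-schemes, extended to fields and henselian local rings by taking colimits. For an abelian group $M$ we write $M[n]$ for its $n$-torsion and $M\{p\}$ for its $p$-primary torsion, with $M\{0\}=0$. Numbered references to \cite{DLP} are to the arXiv version.

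\section{Reciprocity sheaves}\label{sec:rec}

A reciprocity sheaf is a Nisnevich sheaf with transfers each of whose sections admits a modulus \cite{KSY22}. The sheaf $\gamma F$ is the internal Hom of presheaves with transfers, so $u\mapsto\{u\}w$ turns norms into traces. Let $z$ be the coordinate on $\bA^1\subset\PP^1$, and put $t=1/z$. We use the following known facts.

\begin{enumerate}
\item[(R1)] Subsheaves with transfers of $F$ are reciprocity sheaves, and so is $F(S\times -)$ for $S$ smooth. In particular so is $\gamma F$. See \cite{KSY22,MS}.
\item[(R2)] If $X$ is smooth and connected, $F(X)$ injects into $F(\bfk(X))$. An element lies in the image if and only if it extends over $\Ocal^h_{X,x}$ for every point $x$ of codimension one \cite[Theorem 0.2]{Sai}.
\item[(R3)] Let $K$ be a field and $P\in F(\bA^1_K)$. For $g\in K(t)$ with value $1$ at $t=0$ put
\[
P\langle g\rangle=\sum_{x\in\bA^1_K}v_x(g)\Tr_{K(x)/K}P(x).
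\]
There is an $m$ such that $P\langle g\rangle$ depends only on $g$ modulo $t^m$. This is the modulus condition \cite{KSY16,KSY22}.
\item[(R4)] For $\pi:\PP^1_S\to S$ we have $\pi_*F=F$, and cup product with $c_1(\Ocal(1))$ is an isomorphism $\gamma F\to {\rm R}^1\pi_*F$ \cite[Theorem 6.3]{BRS}.
\end{enumerate}

\subsection{Polar parts and residues}
A \emph{neighborhood of infinity} over $S$ is an \'etale map $W\to S\times\Spec\bfk[t]$ which is an isomorphism over $t=0$. Put $W^*=W\smallsetminus\{t=0\}$ and $NF(S)=F(\bA^1_S)/F(S)$. The next lemma is a form of Bass's fundamental theorem.

\begin{lm}\label{lm:dec}
Every $a\in F(W^*)$ can be written uniquely as
\[
a=P(z)+\{t\}r+a_0,
\]
with $P\in F(\bA^1_S)$, $r\in\gamma F(S)$, and $a_0\in F(W)$ vanishing along $t=0$.
\end{lm}
\begin{proof}
Let $i:S\to\PP^1_S$ be the section at infinity. By (R2) we have $i^!F=0$, so by excision $F(W^*)/F(W)$ embeds in the group of sections of ${\rm R}^1i^!F$. Localization and (R4) give an exact sequence of sheaves on $S$
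\[
0\to NF\to {\rm R}^1i^!F\to {\rm R}^1\pi_*F\simeq\gamma F.
\]
The image of $\{t\}r$ in ${\rm R}^1\pi_*F$ is its \v{C}ech class for the standard cover, which is $\pm c_1(\Ocal(1))\cup r$. Hence ${\rm R}^1i^!F=NF\oplus\{t\}\gamma F$. Thus $a$ determines $r$, and determines $P$ up to a constant. The condition on $a_0$ fixes the constant.
\end{proof}

We write $\Res a=r$, and $\Pol a$ for the class of $P$ in $NF(S)$. So $a$ extends over $t=0$ exactly when both vanish. By uniqueness the decomposition commutes with base change in $S$. If $S$ is a field and $\phi$ is a polynomial of degree $e\geq1$, then $1/\phi(z)$ is $t^e$ times a unit, whence
\begin{equation}\label{eq:pull}
\Pol(\phi^*a)=\phi^*\Pol a,\qquad \Res(\phi^*a)=e\Res a.
\end{equation}
In particular $\Res$ is unaffected by affine changes of the coordinate $z$.

\subsection{Sections over the affine line}
The next proof uses the action of big Witt vectors on $NF$, an idea familiar from $\K$-theory \cite{vdK}. For part (2) compare \cite{BCKS}.

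\begin{lm}\label{lm:line}
Let $E/K$ be a finite separable field extension.
\begin{enumerate}
\item If $P\in F(\bA^1_K)$ becomes constant over $E$, then it is constant.
\item If $n$ is invertible in $\bfk$, then $NF(K)[n]=0$.
\item Let $P\in F(\bA^1_E)$ satisfy $P(0)=0$, and assume that all $K$-embeddings of $E$ in a separable closure carry $P$ to the same element. Then $P(1)$ comes from $F(K)$.
\end{enumerate}
\end{lm}
\begin{proof}
The group $(1+tE[t])/t^m$ has a finite filtration with graded pieces $E$, on which the norm induces the trace. So for any $c\in K$ and any $m$ there is $g\in1+tE[t]$ with $\Nm g\equiv1-ct \pmod{t^m}$.

For $P\in F(\bA^1_K)$ and $m$ large, (R3) gives
\[
P(c)-P(0)=P\langle1-ct\rangle=\Tr_{E/K}P_E\langle g\rangle.
\]
This vanishes if $P_E$ is constant, since the divisor of $g$ has degree zero. Taking for $c$ an indeterminate and using (R2) we get (1). Part (2) follows in the same way, because $1-ct$ is an $n$-th power modulo $t^m$.

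In (3), the two pullbacks of $P$ to $E\otimes_KE$ agree by (1). Choose $g$ as above with $c=1$. By base change and the projection formula, the image of $\Tr_{E/K}P\langle g\rangle$ in $F(E)$ is $P\langle\Nm g\rangle=P(1)$.
\end{proof}

For $\beta\in F(\bA^1_K)$ put $\delta\beta(z,z')=\beta(z+z')-\beta(z)-\beta(z')$.

\begin{lm}\label{lm:add}
Let $\psi$ be a separable additive polynomial over $K$, and let $\beta\in F(\bA^1_K)$ satisfy $\beta\circ\psi=0$. Then $\beta$ is additive and commutes with the traces of finite \'etale algebras over fields.
\end{lm}
\begin{proof}
We have $\beta(0)=0$ and $\delta\beta(\psi(u),\psi(u'))=0$. Apply Lemma \ref{lm:line}(1) in the variable $u$ over $K(z')$. It gives $\delta\beta(\psi(u),z')=\delta\beta(0,z')=0$. Applying it again in the variable $z'$ over $K(z)$ gives $\delta\beta=0$.

If $c$ lies in a finite \'etale algebra, the section $\lambda\mapsto\Tr\beta(\lambda c)-\beta(\lambda\Tr c)$ vanishes at $0$. By additivity it also vanishes over a splitting field. Hence it is zero.
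\end{proof}

\section{Invariants of stacks}\label{sec:inv}

Suppose that $\Xcal$ is the quotient of a smooth scheme $V$ by a special group. Every map from a smooth scheme to $\Xcal$ lifts Zariski locally to $V$, so
\begin{equation}\label{eq:desc}
F(\Xcal)={\rm Eq}\bigl(F(V)\rightrightarrows F(V\times_\Xcal V)\bigr).
\end{equation}
By (R2), an invariant of a dense open substack extends to $\Xcal$ in at most one way, and it extends if and only if its pullback to $V$ does. For the coefficients of \cite{DLP}, formula \eqref{eq:desc} and \cite[Theorem 2.7, Proposition 2.12]{DLP} show that $F(\Xcal)$ is the group of cohomological invariants.

Let $G$ be a finite \'etale group scheme over a finite extension $\kappa$ of $\bfk$. Then $F(\Brm G)=F(\kappa)\oplus F^G(\kappa)$, and we call the second component the \emph{normalized part}. A torsor becomes trivial over itself, so transfers show that $F^G$ is killed by the order of $G$.

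\begin{lm}\label{lm:Z2}
The sheaf $F^{\ZZ/2}$ is a homotopy invariant reciprocity sheaf. Its elements are additive on torsors over fields and commute with their traces along finite \'etale maps. Moreover:
\begin{enumerate}
\item if $p\neq2$, then $F^{\ZZ/2}=\gamma F[2]$;
\item if $p=2$, then $F^{\ZZ/2}(K)\to F^{\ZZ/2}(E)$ is injective for $E/K$ separable algebraic.
\end{enumerate}
\end{lm}
\begin{proof}
By Kummer or Artin--Schreier theory, $F^{\ZZ/2}$ is a subsheaf with transfers of $F(\Gm\times-)$ or of $F(\bA^1\times-)$. The value of an element of $F^{\ZZ/2}(\bA^1_K)$ on the generic torsor vanishes over a separable quadratic extension, so it is constant by Lemma \ref{lm:line}(1). With (R2) this gives homotopy invariance.

Let $p\neq2$. Lemma \ref{lm:dec} gives $F(\Gm\times-)=F\oplus NF\oplus NF\oplus\gamma F$. By Lemma \ref{lm:line}(2), an element which is killed by $2$ and vanishes at $1$ lies in $\gamma F[2]$. Conversely, elements of $\gamma F[2]$ factor through $\Gm/2$. They are additive and commute with traces by definition.

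If $p=2$, an invariant is a section $\beta$ over $\bA^1$ with $\beta(z^2+z)=0$, and we apply Lemmas \ref{lm:add} and \ref{lm:line}(1).
\end{proof}

We have $\gamma(F^{\ZZ/2})=(\gamma F)^{\ZZ/2}$, as both are the same subsheaf of $F(\Gm\times\Brm\ZZ/2\times-)$. For a section $\eta$ of this sheaf, a $\ZZ/2$-torsor $\tau$ and a unit $u$, put
\[
[\tau,u)_\eta=(\{u\}\eta)(\tau)=\{u\}(\eta(\tau))\in F.
\]
This symbol is biadditive and satisfies the projection formula in each variable. When $p=2$ we denote torsors by their Artin--Schreier parameters. Since $u\neq0$ is the norm of a root of $X^2+X+u$, the projection formula gives
\begin{equation}\label{eq:steinberg}
[u,u)_\eta=0.
\end{equation}

\section{Local computations}\label{sec:local}

We keep the notation $\Ycal,Y,A,\Sigma,Q$ of the introduction and put $U=Y\smallsetminus\Sigma$. In this section we determine the invariants of $\Ycal$ near a point of $\Sigma$.

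\subsection{Setup}
For elliptic curves with $j\neq0,1728$ define a $\ZZ/2$-torsor $\alpha$ by
\[
\alpha=\begin{cases}
\text{the square class of } c_6/c_4 & \text{if } p\neq2,\\
(a_1a_2+a_3)/a_1^3 & \text{if } p=2;
\end{cases}
\]
see \cite[Section 7]{DLP} for the second case. A quadratic twist by $\tau$ changes $\alpha$ into $\alpha+\tau$. So if $A=\ZZ/2$, the class $\alpha$ identifies $\Ycal_U$ with $U\times\Brm A$, and the invariants of $\Ycal_U$ can be written uniquely as
\[
a=b+\omega(\alpha),\qquad b\in F(U),\quad\omega\in F^A(U).
\]
If $A$ is trivial the same holds with $\omega=0$.

Fix $x\in\Sigma$ and put $\kappa=\bfk(x)$. Let $\Ocal_K=\Ocal^h_{Y,x}$, with fraction field $K$, and let $\Ycal_x=\Ycal\times_Y\Spec\Ocal_K$. By \cite[VI, Proposition 3.2]{DR} the point $x$ comes from an object of $\Ycal(\kappa)$. Choose one, with underlying curve $E$ and automorphism group scheme $G=G_x$, and put $e=e_x$.

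Choose $n\in\{3,4\}$ invertible in $\bfk$. The curve parametrizing elliptic curves $E'$ with a symplectic isomorphism $E'[n]\simeq E[n]$ is \'etale over $\Mcal_{1,1}$ and has genus zero. It has the rational point $(E,{\rm id})$, which is fixed by the natural action of $G$. Choose a coordinate $z$ on its compactification with the pole at this point. Then \emph{$G/A$ acts faithfully by affine transformations of $z$}. If $\Ocal_L$ is the henselization at $t=0$, we have
\[
\Ycal_x=[\Spec\Ocal_L/G].
\]
This is an instance of the global models of local actions due to Katz and Gabber \cite{Katz}.

Put $s=\Nm_{L/K}(t)$. Then $\Ocal_K$ is the henselization of $\kappa[s]$ at $0$, and $1/s=\phi(z)$ for a polynomial $\phi$ of degree $e$ with leading coefficient $\pm1$. We define $\Pol$ and $\Res$ on $F(K)$ using $s$, and on $F(L)$ using $t$.

Let $\sigma$ be a $G$-torsor over a field $\kappa'\supset\kappa$. Twisting by $\sigma$ gives a projective line over $\kappa'$ with a point at infinity. Choose a coordinate $z_\sigma=1/t_\sigma$ on it. Over a splitting field of $\sigma$ it is an affine function of $z$, so $1/s$ is a polynomial of degree $e$ in $z_\sigma$. Let $\Ocal_\sigma$ be the henselization at infinity and $L_\sigma$ its fraction field. There is a map $\Spec\Ocal_\sigma\to\Ycal_x$. We write $a_\sigma,\alpha_\sigma$ for pullbacks to $L_\sigma$, and $a_L,\alpha_L$ when $\sigma$ is trivial.

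\begin{lm}\label{lm:test}
The group $F(\Ycal_x)$ consists of the elements $a\in F(K)\oplus F^A(K)$ such that $a_\sigma\in F(\Ocal_\sigma)$ for all $\sigma$. An invariant of $\Ycal_U$ extends to $\Ycal$ if and only if it lies in $F(\Ycal_x)$ for all $x\in\Sigma$.
\end{lm}
\begin{proof}
The conditions are clearly necessary. Let $V\to\Ycal$ be the scheme of Weierstrass equations, which is a torsor under a special group. Let $R$ be its henselization at a point of codimension one over $x$. As $\kappa$ is perfect, $R$ has a coefficient field $\kappa'\supset\kappa$. The $G$-torsor defined by $\Spec R\to\Ycal_x$ comes from a torsor $\sigma$ over $\kappa'$, so this map factors through $\Spec\Ocal_\sigma$. Both statements now follow from (R2) and \eqref{eq:desc}.
\end{proof}

\subsection{The ramification of $\omega(\alpha)$}
By Lemmas \ref{lm:dec} and \ref{lm:Z2}, every $\omega\in F^A(K)$ has a unique expression
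\begin{equation}\label{eq:omega}
\omega=\omega_0+\{s\}\eta+\omega_1,
\end{equation}
with $\omega_0\in F^A(\kappa)$, $\eta\in(\gamma F)^A(\kappa)$, and $\omega_1\in F^A(\Ocal_K)$ vanishing at the closed point. Define
\[
\omega(x)=\omega_0,\qquad \rho_x(\omega)=\Res\,\omega(\alpha_L)\in\gamma F(\kappa).
\]
Since $A$ is central, the transfer $v:G\to A$ is $g\mapsto g^e$.

\begin{lm}\label{lm:key}
Assume $A=\ZZ/2$, and let $\omega$ be as in \eqref{eq:omega}.
\begin{enumerate}
\item For every $\sigma$ we have $\Res\,\omega(\alpha_\sigma)=\rho_x(\omega)+\eta(v_*\sigma)$.
\item If $p\neq2$, then $\Pol\,\omega(\alpha_L)=0$. If moreover $\eta=0$, then $\rho_x(\omega)=\omega(x)$ in $\gamma F(\kappa)[2]$.
\item If $p=2$ and $\omega_0=0$, then $\Pol\,\omega(\alpha_L)\in\phi^*NF(\kappa)$.
\end{enumerate}
\end{lm}
\begin{proof}
The first claim of (2) follows from Lemma \ref{lm:line}(2), as $2\omega=0$. For the other claims we treat the three summands of $\omega$ separately.

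\emph{The summand $\omega_0$.} Let $p\neq2$. On an \'etale chart of $\Mcal_{1,1}$ the function $c_6/c_4$ has a simple zero or pole at each point with $j=0,1728$; when $p=3$ it equals $-b_2$. So $\Res\,\omega_0(\alpha_\sigma)=\omega_0$ for all $\sigma$. Let $p=2$. By Hensel's lemma $\alpha_\sigma$ is represented by a polynomial in $z_\sigma$, so $\Res\,\omega_0(\alpha_\sigma)=0$ for all $\sigma$.

\emph{The summand $\{s\}\eta$.} The cover $\Spec\Ocal_L\times\Brm A\to\Ycal_x$ is a base change of $\Brm A\to\Brm G$. Over $K$ it is also a base change of $\Spec L\to\Spec K$. Therefore
\[
L_\sigma\otimes_KL=L_\sigma\otimes_{\kappa'}\kappa'',\qquad\text{where }\Spec\kappa''=\sigma/A.
\]
Over this algebra we have $\alpha_\sigma=\alpha_L+\tau$, where $\tau$ is the $A$-torsor $\sigma\to\sigma/A$. Moreover $t/t_\sigma$ is a unit of $\Ocal_\sigma\otimes\kappa''$. Put $b=\Tr_{L/K}[\alpha_L,t)_\eta\in F(K)$. Taking traces down to $L_\sigma$, the projection formulas give
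\[
[\alpha_\sigma,s)_\eta=\Tr[\alpha_L,t)_\eta+\Tr[\tau,t)_\eta\equiv b_\sigma+\{t_\sigma\}\eta(\Tr\tau)\pmod{F(\Ocal_\sigma)}.
\]
By \eqref{eq:pull}, the polar part for trivial $\sigma$ is $\phi^*\Pol b$, and the residue for any $\sigma$ is $e\Res b+\eta(\Tr\tau)$.

The torsor $\Tr\tau$ is the value at $\sigma$ of the corestriction of the tautological class of $\Brm A$. This corestriction lies in $\Hrm^1(\Brm G,A)=\Hrm^1(\kappa,A)\oplus{\rm Hom}(G,A)$, and its second component is $v$. So $\Tr\tau-v_*\sigma$ does not depend on $\sigma$. This proves (1) and (3) for this summand.

\emph{The summand $\omega_1$.} We deform $\omega_1$ to zero. It is defined on an \'etale scheme over $\Spec\kappa[s]$ which maps isomorphically over $s=0$. Pull it back along $(\lambda,t_\sigma)\mapsto\lambda s$. We obtain a section $\widetilde\omega$ of $F^A$ on a neighborhood of infinity over $S=\Spec\kappa'[\lambda]$, which restricts to $0$ at $\lambda=0$ and to $\omega_1$ at $\lambda=1$. After shrinking the neighborhood, Lemma \ref{lm:dec} gives
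\[
\widetilde\omega(\alpha_\sigma)=P_\sigma(\lambda,z_\sigma)+\{t_\sigma\}r_\sigma(\lambda)+a_0,
\]
where $P_\sigma$ and $r_\sigma$ are killed by $2$ and vanish at $\lambda=0$. Write $P,r$ when $\sigma$ is trivial.

Over a splitting field of $\sigma$ we have $r_\sigma=r$, by \eqref{eq:pull}. Lemma \ref{lm:line}(1), applied to $\gamma F$, shows that $r_\sigma=r$ already over $\kappa'$. Setting $\lambda=1$ proves (1). If $p\neq2$, then $r=0$ by Lemma \ref{lm:line}(2), which completes the proof of (2).

Let $p=2$, and let $g\in G(\overline\kappa)$. Both $s$ and the class $\alpha_L$ are invariant under $g$, hence so is $\widetilde\omega(\alpha_L)$. The value of $g(t)/t$ at $t=0$ is a root of unity of odd order, so $\{g(t)/t\}r$ vanishes along $t=0$. The uniqueness in Lemma \ref{lm:dec} now gives $P(\lambda,g(z))=P(\lambda,z)$.

Apply Lemma \ref{lm:line}(3) to the extension $\kappa(z)/\kappa(s)$, in the variable $\lambda$. It shows that $P(1,z)$ is the pullback of some $b\in F(\kappa(s))$. Hence $\Pol\,\omega_1(\alpha_L)=\phi^*\Pol b$, which proves (3).
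\end{proof}

\begin{prop}\label{prop:crit}
An element $a=b+\omega(\alpha)$ of $F(K)\oplus F^A(K)$ lies in $F(\Ycal_x)$ if and only if the following three conditions hold:
\begin{enumerate}
\item $\phi^*\Pol b+\Pol\,\omega(\alpha_L)=0$;
\item $e\Res b+\rho_x(\omega)=0$;
\item $x\in Q$ or $\omega\in F^A(\Ocal_K)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lm:test} we need $\Pol a_\sigma=0$ and $\Res a_\sigma=0$ for all $\sigma$. By Lemma \ref{lm:line}(1) the polar parts all vanish as soon as $\Pol a_L$ does, and this is (1). By \eqref{eq:pull} and Lemma \ref{lm:key}(1), the residues all vanish if and only if (2) holds and $\eta(v_*\sigma)=0$ for all $\sigma$. It remains to compare this last condition with (3), and we may assume $A=\ZZ/2$.

Geometrically, $G$ is cyclic of order $2$, $4$ or $6$, or $\ZZ/3\rtimes\ZZ/4$ with $p=3$, or it is the quaternion group or ${\rm SL}_2(\FF_3)$ with $p=2$. In the last two cases, that is for $x\in Q$, we have $g^e=1$ for all $g$, so there is no condition.

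In the other cases we claim that every $A$-torsor over a field is of the form $v_*\sigma$, so that the condition means $\eta=0$.
\begin{itemize}
\item If $e$ is odd, $v$ is the identity on $A$.
\item If $e=2=p$, then $v$ is surjective, and the obstruction to lifting lies in $\Hrm^2(\kappa',\ZZ/2)=0$.
\item If $e$ is even and $p\neq2$, the action on the Lie algebra of $E$ factors $v$ into surjections $G\to\mu_4\to\mu_2$. Torsors lift along the second by Kummer theory. The kernel of the first is trivial or of order $3=p$, and fields of characteristic $p$ have $p$-cohomological dimension at most one, so torsors lift along it too.\qedhere
\end{itemize}
\end{proof}

\subsection{The local invariants}
For $a\in F(\Ycal_x)$, restrict $a$ to the residual gerbe $\Brm G$, and let $\chi(a)$ be the $p$-primary component of the normalized part.

\begin{prop}\label{prop:local}
The map $a=b+\omega(\alpha)\mapsto(\omega,\chi(a),\Res b)$ identifies $F(\Ycal_x)/F(\Ocal_K)$ with the group of triples
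\[
(\omega,\chi,w)\in F^A(K)\times F^G(\kappa)\{p\}\times\gamma F(\kappa)
\]
such that $ew+\rho_x(\omega)=0$, that $\omega\in F^A(\Ocal_K)$ if $x\notin Q$, and that $\chi|_A=\omega(x)$ if $p=2$.
\end{prop}
\begin{proof}
The map kills $F(\Ocal_K)$, and the first two conditions hold by Proposition \ref{prop:crit}. For the third, the pullback of $a$ to $\Spec\Ocal_L\times\Brm A$ has normalized part $\omega_L$. So $\chi(a)|_A$ is the value of $\omega_L$ at the closed point. This value is $\omega_0$: either $\eta=0$, or $e$ is even and $\{s\}\eta=\{s/t^e\}\eta$ with $s/t^e\equiv1\pmod t$.

\emph{Injectivity.} If $\omega=0$ and $\Res b=0$, we may assume that $a=P(1/s)$ with $P(0)=0$. Since $\phi^*P$ is constant, the transfer along $\phi$ shows that $eP=0$. By Lemma \ref{lm:line}(2), $P$ is $p$-primary torsion.

Regard $P\circ\phi$ as an invariant of $[\bA^1/G]$. On the line twisted by $\sigma$ it is constant, because $\Pol a_\sigma=0$. The constant is the value of $a$ at the point $\sigma$ of the residual gerbe. If $\chi(a)=0$, this is an element of $F(\kappa)$ independent of $\sigma$. Evaluating at a $K$-point of $[\Spec L/G]=\Spec K\times\Brm A$, we find that $P(1/s)\in F(K)$ is constant. Hence $P=0$.

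\emph{Surjectivity.} We exhibit three kinds of triples in the image.

(a) If $ew=0$, then $\{s\}w\in F(\Ycal_x)$ maps to $(0,0,w)$. To see that the middle entry is zero, let $\mu_d$ be the image of $G$ acting on the tangent line at $t=0$; the integer $d$ is invertible in $\bfk$. If $\sigma$ induces the trivial $\mu_d$-torsor, we can choose $z_\sigma$ differing from $z$ by a translation. Then $\{s\}w=\{s/t_\sigma^e\}w$ has the same value at $\sigma$ as at the trivial torsor. By a transfer, the normalized part is killed by $d$.

(b) The pullback of $\chi\in F^G(\kappa)\{p\}$ along $\Ycal_x\to\Brm G$ maps to a triple $(\chi|_A,\chi,*)$. Indeed, if $p\neq2$, both its component $\omega$ and $\chi|_A$ vanish, being $p$-primary and killed by $2$. If $p=2$, we have $\omega_L=\chi|_A$, hence $\omega=\chi|_A$ by Lemma \ref{lm:Z2}(2).

(c) Suppose that $(\omega,0,w)$ satisfies the three conditions. By Lemma \ref{lm:key}(2),(3) there is $P\in F(\bA^1_\kappa)$ with $\phi^*P+\Pol\,\omega(\alpha_L)=0$ in $NF(\kappa)$. By Proposition \ref{prop:crit} the element $P(1/s)+\{s\}w+\omega(\alpha)$ lies in $F(\Ycal_x)$. It maps to a triple $(\omega,*,w)$.

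Now take any triple satisfying the conditions. Subtracting one of type (b) we make $\chi=0$. Subtracting one of type (c) we make $\omega=0$. The new $\chi$ restricts to zero on $A$, so one more subtraction of type (b) leaves a triple of type (a).
\end{proof}

\subsection{Large stabilizers}
We finish by showing that the largest stabilizers contribute no component $\chi$.

\begin{lm}\label{lm:large}
Let $\chi\in F^G(\kappa)\{p\}$. If $x\in Q$, then $\chi|_A=0$. If $G$ has order $12$ or $24$, then $\chi=0$.
\end{lm}
\begin{proof}
In these cases $E$ is supersingular and $p\in\{2,3\}$. Put $q=4$ if $p=2$, and $q=3$ if $p=3$, and let $\psi(z)=z^q-z$. The group ${\rm Aut}(E_{\overline\kappa})/\{\pm1\}$ is $\FF_q\rtimes\FF_q^*$, and it acts faithfully by affine maps. So after a finite extension of $\kappa$ and an affine change of coordinate it acts by $z\mapsto\zeta z+c$, with $\zeta\in\FF_q^*$ and $c\in\FF_q$.

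By (b) in the previous proof, the pullback of $\chi$ to $\Ycal_x$ is $b+\omega_0(\alpha)$ with $\omega_0=\chi|_A$. By Lemmas \ref{lm:line}(1) and \ref{lm:Z2}(2), the vanishing of $\omega_0$ and of $\Pol b$ can be checked after a finite extension of $\kappa$.

Let $x\in Q$. On the \'etale chart $y^2+a_1xy+y=x^3$ of $\Mcal_{1,1}$ we have $\alpha=a_1^{-3}$. So after a finite extension $\alpha_L$ is represented by a unique polynomial $cz^3+c'z$, and $c\neq0$. Invariance under $\FF_4^*$ gives $c'=0$. Invariance under $z\mapsto z+1$ says that $c(z^2+z)$ is geometrically trivial, so $c=1$.

The polynomial $\phi$ is a polynomial in $\psi$. Therefore Proposition \ref{prop:crit}(1) gives
\[
\omega_0(z^3)=\beta(\psi(z))
\]
for some section $\beta$ over $\bA^1$ with $\beta(0)=0$. Since $\omega_0$ is additive and $\omega_0(z^2u)=\omega_0(z^4u^2)$, we get
\[
\delta\beta(\psi(z),\psi(u))=\omega_0(z^2u+zu^2)=\omega_0(\psi(z)u^2).
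\]
Thus $u\mapsto\delta\beta(Z,\psi(u))-\omega_0(Zu^2)$ is a section over $\bA^1_{\kappa(Z)}$ which vanishes over the separable extension $Z=\psi(z)$. It is constant by Lemma \ref{lm:line}(1). Its value is $0$ at $u=0$, and $-\omega_0(Z)$ at $u=1$. Hence $\omega_0=0$.

Now let $G$ have order $12$ or $24$, so that $\omega_0=0$ in both cases. Then $\phi$ is an affine function of $\psi^{q-1}$. We claim that $\phi^*$ is injective on $NF$. Suppose that $P(0)=0$ and $P(\psi^{q-1})=0$. By Lemma \ref{lm:add} the section $\beta(z)=P(z^{q-1})$ is additive, so
\[
(q-1)\beta(z)=\sum_{\zeta\in\FF_q^*}\beta(\zeta z)=0.
\]
By Lemma \ref{lm:line}(2) we get $\beta=0$. The transfer along $z\mapsto z^{q-1}$ then gives $(q-1)P=0$, and so $P=0$.

By the claim and Proposition \ref{prop:crit}, the pullback of $\chi$ is congruent modulo $F(\Ocal_K)$ to some $\{s\}w$ with $ew=0$. By (a) in the previous proof, $\chi=0$.
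\end{proof}

\section{Invariants of modular stacks}\label{sec:global}

We now put the local results together. Recall that $\Jrm(\Ycal,F)$ is the group of families $(\omega,(\chi_x,w_x)_{x\in\Sigma})$, with $\omega\in F^A(Y\smallsetminus Q)$, which satisfy the conditions of Proposition \ref{prop:local} at each point of $\Sigma$.

\begin{thm}\label{thm:level}
For every reciprocity sheaf $F$ there is an exact sequence
\[
0\to F(Y)\to F(\Ycal)\to\Jrm(\Ycal,F)\to\Hrm^1_{\rm Nis}(Y,F).
\]
In every element of $\Jrm(\Ycal,F)$ we have $\omega(x)=0$ for $x\in Q$. Moreover $\chi_x=0$ unless $p\in\{2,3\}$ and $G_x$ has order at most $8$.
\end{thm}
\begin{proof}
By Lemma \ref{lm:test}, $F(\Ycal)$ consists of the elements $b+\omega(\alpha)$ of $F(U)\oplus F^A(U)$ lying in every $F(\Ycal_x)$. Proposition \ref{prop:local} and (R2) define the map to $\Jrm(\Ycal,F)$ and show that its kernel is $F(Y)$.

Conversely, by Proposition \ref{prop:local} an element of $\Jrm(\Ycal,F)$ determines, for each $x\in\Sigma$, a unique class
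\[
b_x\in F(K)/F(\Ocal_K)=\Hrm^1_x(Y_{\rm Nis},F)
\]
such that $b_x+\omega(\alpha)$ lies in $F(\Ycal_x)$ and has the prescribed data. The element comes from $F(\Ycal)$ if and only if some $b\in F(U)$ induces all the $b_x$. By the localization sequence
\[
F(U)\to\bigoplus_{x\in\Sigma}\Hrm^1_x(Y_{\rm Nis},F)\to\Hrm^1_{\rm Nis}(Y,F),
\]
this happens exactly when $(b_x)$ has zero image in the last group. This defines the last map and proves exactness.

The final statements follow from Lemma \ref{lm:large}, since $F^{G_x}$ is killed by the order of $G_x$, which divides $24$.
\end{proof}

\section{Invariants of $\Mcal_{1,1}$}\label{sec:M11}

In level one we can solve the equations defining $\Jrm(\Ycal,F)$ and write down the invariants.

\begin{thm}\label{thm:M11}
For every reciprocity sheaf $F$ we have $F(\Mcal_{1,1})=F(\bA^1)\oplus\Jrm(F)$, where $F(\bA^1)$ is pulled back along $j$, and $\Jrm(F)$ is the following group.
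\begin{enumerate}
\item If $p\neq2$, it is $\gamma F(\bfk)[12]$, embedded by $w\mapsto\{\Delta\}w$.
\item If $p=2$, it is the group of pairs $(w,\eta)\in\gamma F(\bfk)\times(\gamma F)^{\ZZ/2}(\bfk)$ with $12w=\eta(\epsilon)$, embedded by $(w,\eta)\mapsto\{j\}w+[\alpha,j)_\eta$.
\end{enumerate}
\end{thm}
\begin{proof}
We apply Theorem \ref{thm:level} with $Y=\bA^1$ and $A=\ZZ/2$. All the $\chi_x$ vanish, since the stabilizer at $j=0$ has order $24$ if $p=2$ and order $12$ if $p=3$. It suffices to show that the given formulas define invariants, and that the resulting map $\Jrm(F)\to\Jrm(\Mcal_{1,1},F)$ is bijective.

Let $p\neq2$. By Lemma \ref{lm:Z2} we have $\omega\in F^A(\bA^1)=\gamma F(\bfk)[2]$, and by Lemma \ref{lm:key}(2) we have $\rho_x(\omega)=\omega$. If $12w=0$, then $\{\Delta\}w$ is an invariant, because $\Delta$ is a unit which is well defined up to twelfth powers. From $\Delta=(c_6/c_4)^6j^2(j-1728)^{-3}$ we get
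\[
\{\Delta\}w=(6w)(\alpha)+\{j\}2w-\{j-1728\}3w.
\]
If $p\neq3$, the equations of $\Jrm(\Mcal_{1,1},F)$ are $3w_0=\omega=2w_{1728}$. The map $w\mapsto(\omega,w_0,w_{1728})=(6w,2w,-3w)$ is bijective, with inverse $-(w_0+w_{1728})$. If $p=3$, the only equation is $6w_0=\omega$, and $w\mapsto(6w,-w)$ is bijective.

Let $p=2$, so that $\Sigma=Q=\{0\}$ and $e_0=12$. Take $E:y^2+y=x^3$. Then $\Ocal_L$ is the henselization at $a_1=0$ of the \'etale chart $y^2+a_1xy+y=x^3$. Put $u=a_1^{-3}$. On this chart
\[
\alpha=u,\qquad j=\frac{a_1^{12}}{1+a_1^3}=\frac1{u^3(1+u)}.
\]
By Lemmas \ref{lm:dec} and \ref{lm:Z2}, an element $\omega\in F^A(\Gm)$ is the sum of a constant and some $\{j\}\eta$. The pullback of $\{j\}\eta$ to $\Ocal_L$ vanishes at the closed point, so the constant is $\omega(0)$. It must be zero by Theorem \ref{thm:level}. Using \eqref{eq:steinberg} twice, we find
\begin{align*}
[\alpha,j)_\eta&=[u,u)_\eta+[u,1+u)_\eta=[1,1+u)_\eta\\
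&=\{a_1\}\eta(\epsilon)+\{1+a_1^3\}\eta(\epsilon).
\end{align*}
Thus $[\alpha,j)_\eta$ has no polar part on $L$, and $\rho_0(\{j\}\eta)=\eta(\epsilon)$. The equation defining $\Jrm(\Mcal_{1,1},F)$ is therefore $12w=\eta(\epsilon)$. When it holds, $\{j\}w+[\alpha,j)_\eta$ extends over $j=0$ by Proposition \ref{prop:crit}, and it has the required data.
\end{proof}

\section{Cohomological invariants and Brauer groups}\label{sec:app}

Finally we specialize the coefficients. Let $k'$ be an arbitrary field, and let $\bfk$ be its prime field. As $k'$ is a filtered colimit of smooth $\bfk$-algebras, (R1) shows that $F'=F(-\times_\bfk k')$ is a reciprocity sheaf. Applied to $F'$, our theorems compute $F(\Ycal_{k'})$.

Let $p>0$. Following \cite{DLP}, write $\Hrm^{n+1}_{p^r}$ for the sheaf associated with $\Hrm^1_{\text{\'et}}(-,W_r\Omega^n_{\log})$, and $\K^n_p$ for Milnor $\K$-theory modulo $p$. We have $\gamma\Hrm^{n+1}_{p^r}=\Hrm^n_{p^r}$ \cite[Section 11]{BRS}. For $p=2$ we have $(\Hrm^{n+1}_{2^r})^{\ZZ/2}=\K^n_2$ by \cite{Tot} and \cite[Corollary 6.6]{DLP}. For odd $p$ the corresponding sheaf is zero, being killed by $2$.

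\begin{cor}\label{cor:modp}
For every field $k'$ of characteristic $p>0$ there is an exact sequence
\[
0\to\Inv^{n+1}(Y_{k'},\Hrm_{p^r})\to\Inv^{n+1}(\Ycal_{k'},\Hrm_{p^r})\to\Jrm\to0.
\]
If $p>3$, then $\Jrm=0$. In general $\Jrm$ consists of the families $(\omega,(\chi_x,w_x)_{x\in\Sigma})$ such that:
\begin{enumerate}
\item $\omega\in\Inv^n((Y\smallsetminus Q)_{k'},\K_2)$ if $p=2$ and $-1\in H$, and $\omega=0$ otherwise;
\item $\chi_x$ is a normalized invariant of $G_x$ over $\bfk(x)\otimes k'$ with values in $\Hrm^{n+1}_{p^r}$, and $\chi_x|_A=\omega(x)$;
\item $w_x\in\Hrm^n_{p^r}(\bfk(x)\otimes k')$ satisfies $e_xw_x+\rho_x(\omega)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $F=\Hrm^{n+1}_{p^r}$. The group $\Hrm^1_{\rm Nis}(Y,F')$ embeds in $\Hrm^1_{\rm Nis}(Y_{k'},F)$. Since $Y_{k'}$ is a curve, the Leray spectral sequence shows that the latter is a subquotient of $\Hrm^2_{\text{\'et}}(Y_{k'},W_r\Omega^n_{\log})$. This group vanishes, because an affine noetherian scheme of characteristic $p$ has $p$-cohomological dimension at most one. Now apply Theorem \ref{thm:level}.
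\end{proof}

Here $\omega$ is a logarithmic form, and $\rho_x(\omega)$ is the class of the usual residue of the form $\alpha_L\,\omega$.

\begin{rmk}
For the same coefficients, Theorem \ref{thm:M11} gives the complement $0$ if $p>3$, and $\Hrm^n_{3^r}(k')[3]$ if $p=3$. If $p=2$ it gives the pairs $(w,\eta)\in\Hrm^n_{2^r}(k')\times\K^{n-1}_2(k')$ with $4w=\eta(\epsilon)$. This is \cite[Theorem 7.1]{DLP}.

For $F=\Br$ the group of invariants is the cohomological Brauer group \cite[Lemma 3.5]{DLP}, and $\gamma F(k')=\Hrm^1(k',\mathbb{Q}/\ZZ)$. In this case Theorem \ref{thm:M11} gives the computation of $\Br(\Mcal_{1,1})$ in \cite[Theorem 9.1]{DLP}.
\end{rmk}

\begin{rmk}
The sheaf $F=W_r\Omega^n$ satisfies \'etale descent, so $F^G=0$ for every $G$. It has no higher cohomology on affine schemes, and $\gamma F=W_r\Omega^{n-1}$ \cite[Section 11]{BRS}. Theorem \ref{thm:level} becomes
\[
0\to W_r\Omega^n(Y_{k'})\to W_r\Omega^n(\Ycal_{k'})\to\bigoplus_{x\in\Sigma}W_r\Omega^{n-1}_{\bfk(x)\otimes k'}[e_x]\to0.
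\]
\end{rmk}

\begin{rmk}
Let $p\neq2$ and $\Ycal=\Ycal_0(2)$. Then $Y=\Gm$, and there is a single point $x$ with $e_x>1$; it is rational and $e_x=2$. Choose the coordinate $h$ on $Y$ so that $h(x)=1$. Writing $\omega=\omega(x)+\{h\}\eta$ and solving $2w_x=\omega(x)$, we find
\[
\Jrm(\Ycal_0(2),F)=\gamma F(\bfk)[4]\oplus\gamma\gamma F(\bfk)[2].
\]
For $F=\Br$ this is $\Hrm^1(\bfk,\ZZ/4)\oplus\ZZ/2$, in agreement with \cite{ABJ} and \cite[Theorem B]{Ach}.
\end{rmk}

\end{document}
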